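\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\gh}{\widehat{g}}
\newcommand{\ind}{\mathrm{Ind}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Total curvature and index in $\HH^n\times\R$,\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent B\'erard and Sa Earp proved that the curvature of a complete minimal surface in $\HH^2\times\R$ with finite total curvature tends to zero uniformly at infinity, and that finite total intrinsic curvature forces finite index. We give a short proof of their theorem. Its analytic input is one integration by parts identity on a Euclidean ball. It uses no Simons identity, Sobolev inequality, iteration, Schauder estimate or limit of surfaces, and it gives the decay of the curvature in every dimension.
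\end{abstract}

\section{Introduction}

This paper is about complete oriented minimal hypersurfaces $M$ of the Riemannian product $\HH^n\times\R$. Our aim is an elementary proof of Theorem~4.1 in B\'erard and Sa Earp \cite{BS}, restated below as Theorem~\ref{T2}.
\medskip

In Section~\ref{Sloc}, we show that the second fundamental form $A$ is small at a point when its $L^n$-norm is small on the surrounding unit ball (Proposition~\ref{Pcurv}). This is the main difficulty, and three ways of handling it are in use. The proof in \cite{BS} relies on \cite{BCS98}, and combines Simons' inequality, a Sobolev inequality on $M$ and the de Giorgi--Moser--Nash iteration. The method of Choi and Schoen (\cite{CS85}, see also \cite{CM11}) selects a point of almost maximal curvature, and then applies Simons' inequality and a mean value inequality on $M$. The third method selects the same point, writes $M$ as a graph, and appeals to interior estimates for the graph equation, often within a blow-up argument (see \cite{Wh}, Section~5 of \cite{FL14}, and Section~5 of \cite{Il} for the parabolic case).

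The third method is the closest to ours, and we borrow from it the selection of the point and the local graph. The simplification is that no regularity theory is needed after that. When $A$ is bounded, minimality says that the \emph{Euclidean} Laplacian of the graph function is $O(|x|)$, where $x=0$ is the point of tangency. By the divergence theorem, the Hessian at that one point then equals its own average over the ball of radius $r$, up to $O(r)$. This already bounds $A$ at the point by an integral of $|A|$.
\medskip

In Section~\ref{Sind}, we deduce Theorem~\ref{T2}. In \cite{BS}, the vertical component of the normal requires a second iteration, and the index is treated through essential self-adjointness and the essential spectrum, following \cite{BCS97}. Here the former is handled as a Lipschitz function, and the latter by counting Neumann eigenvalues on one compact domain.

We end with two complements, in which the decay of $A$ is combined with known arguments. They are the improvement due to B\'erard, Castillon and Cavalcante \cite{BCC11} (Proposition~\ref{Pext}), and the higher dimensional theorem of \cite{BS} (Theorem~\ref{Tn}). The proof of Theorem~\ref{T2} does not use them.

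\section{General framework}

\subsection{Notations}

Let $n\ge2$, let $\gh$ be the product metric on $\HH^n\times\R$, and let $X:M^n\looparrowright\HH^n\times\R$ be a complete oriented minimal immersion, not assumed to be proper. We write $g$, $d\mu$, $d$ and $B(p,r)$ for the metric, measure, distance and open balls of $M$. Let $N$ be the unit normal and let $v=\gh(N,\partial_t)$ be its vertical component. As $\partial_t$ is parallel,
\begin{equation}\label{Edv}
|dv|\le|A|.
\end{equation}
When $n=2$, the Gauss equation gives the intrinsic curvature,
\begin{equation}\label{Egauss}
K=-\tfrac12|A|^2-v^2.
\end{equation}

A function \emph{tends to zero uniformly at infinity} if, for each $\varepsilon>0$, its absolute value is less than $\varepsilon$ outside some compact set. Because $M$ is complete, the closed $1$-neighbourhood of a compact set is compact. Hence, for $1\le k<\infty$,
\begin{equation}\label{Etail}
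f\in L^k(M)\ \Longrightarrow\ q\mapsto\|f\|_{L^k(B(q,1))}\text{ tends to zero uniformly at infinity.}
\end{equation}

In $\R^n$, we denote by $D_r$ the open ball of radius $r$ about $0$, and by $\nabla,\nabla^2,\Delta$ the Euclidean gradient, Hessian and Laplacian. Subscripts on $u$ and $w$ denote partial derivatives. The constants $C$, and those implied by $O(\cdot)$, depend only on $n$.

\subsection{Jacobi operator, Index}

The Jacobi operator of $M$ is $-\Delta_M+(n-1)(1-v^2)-|A|^2$. Its quadratic form is
$$Q(f)=\int_M\Big(|df|^2+\big((n-1)(1-v^2)-|A|^2\big)f^2\Big)\,d\mu .$$
The \emph{index} $\ind(M)$ is the supremum of the dimensions of the subspaces of $C_0^\infty(M)$ on which $Q$ is negative definite. By the min-max principle, this agrees with the definition by Dirichlet eigenvalues used in \cite{BS}. The following criterion is standard.

\begin{lem}\label{Lind}
Let $a>0$ and let $W$ be a continuous function which is non-negative outside a compact set. If $Q(f)\ge\int_M(a|df|^2+Wf^2)\,d\mu$ for all $f\in C_0^\infty(M)$, then $\ind(M)$ is finite.
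\end{lem}

\begin{proof}
Choose a smooth compact domain $\Omega$ containing $\{W<0\}$, and $\lambda>0$ such that $W\ge-a\lambda$. The Neumann Laplacian of $\Omega$ has a finite number $k$ of eigenvalues below $\lambda$. If $f|_\Omega$ is orthogonal to the corresponding eigenfunctions, then $Q(f)\ge a\int_\Omega(|df|^2-\lambda f^2)\,d\mu\ge0$. These are $k$ linear conditions on $f$, so $\ind(M)\le k$.
\end{proof}

\section{Local estimates}\label{Sloc}

\subsection{The mean value of a Hessian}

The next lemma is a very special case of the classical estimates for Poisson's equation (\cite{GT}, Chapter~4). It is the only case we need, and it has a direct proof.

\begin{lem}\label{Lmean}
Let $w$ be smooth on $\overline{D}_r$, with $|\Delta w(x)|\le L|x|$. Then
$$|\nabla^2w(0)|\le\frac1{|D_r|}\int_{D_r}|\nabla^2w|\,dx+CLr.$$
\end{lem}

\begin{proof}
Let $D=D_1$ and $S=\partial D$. Any smooth function $u$ on $\overline D$ satisfies
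\begin{equation}\label{Eid}
\int_Dx\cdot\nabla u_{ij}=\int_Sx_i\,(x\cdot\nabla u_j-u_j)=\int_Dx_i\,\Delta u_j=\int_Sx_ix_j\,\Delta u-\delta_{ij}\int_D\Delta u.
\end{equation}
The first equality holds because $x\cdot\nabla u_{ij}=\partial_i(x\cdot\nabla u_j-u_j)$. The second is Green's formula for $x_i$ and $u_j$. The third is an integration by parts in $x_j$.

Put $m(s)=\int_Dw_{ij}(sx)\,dx$, and apply (\ref{Eid}) to $u(x)=s^{-2}w(sx)$, for $0<s\le r$. The left-hand side is $s\,m'(s)$, and the right-hand side is $O(Ls)$. Hence $|m(r)-m(0)|\le CLr$. Since $m(0)=|D|\,w_{ij}(0)$, and $m(r)$ is $|D|$ times the average of $w_{ij}$ over $D_r$, the lemma follows.
\end{proof}

\subsection{Local graphs}\label{SSgraph}

In this subsection the ambient metric is $\Lambda^2\gh$, for some $\Lambda\ge1$, and all geometric quantities refer to this metric. The constants do not depend on $\Lambda$.

Fix $p\in M$. Take ambient normal coordinates $y=(x,z)\in\R^n\times\R$ centred at $X(p)$, with $\partial_z=N$ at $p$. For $|y|\le1$, the metric coefficients and the Christoffel symbols satisfy
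\begin{equation}\label{Enormal}
\gh_{ab}=\delta_{ab}+O(|y|^2),\qquad \Gamma_{ab}^c=O(|y|).
\end{equation}
These bounds are uniform in $p$ because $\HH^n\times\R$ is homogeneous. They are uniform in $\Lambda$ because rescaling replaces $\gh_{ab}(y)$ and $\Gamma(y)$ by $\gh_{ab}(y/\Lambda)$ and $\Lambda^{-1}\Gamma(y/\Lambda)$. Fix $r_1=r_1(n)<1/3$ such that, for $|y|\le2r_1$, the ambient and Euclidean lengths of a vector differ by a factor at most $2$.

Near a point where $\partial_z$ is not tangent to it, $M$ is a graph $z=w(x)$, and we call $|\nabla w|$ its \emph{slope}. The vectors $X_i=\partial_i+w_i\partial_z$ span the kernel of the form $\nu=dz-\sum w_k\,dx_k$. At a point with $|y|\le2r_1$ and slope at most $1$, we have $\frac12\le|\nu|\le3$, and (\ref{Enormal}) gives
\begin{gather}
g_{ij}=\delta_{ij}+w_iw_j+O(|y|^2),\qquad \tfrac14(\delta_{ij})\le(g_{ij})\le9(\delta_{ij}),\label{Eg}\\
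\pm|\nu|\,A_{ij}=\nu\big(\widehat\nabla_{X_i}X_j\big)=w_{ij}+O(|y|),\label{EA}
\end{gather}
where $\widehat\nabla$ is the ambient connection. In particular, at such a point,
\begin{equation}\label{Ehess}
|\nabla^2w|\le C(|A|+|y|),\qquad\text{and}\qquad|\nabla^2w|=|A|\ \text{ at }p.
\end{equation}

\begin{lem}\label{Lgraph}
There exists $r_0=r_0(n)\in\,]0,r_1]$ with the following property. If $|A|\le1$ on $B(p,1)$, there is a smooth embedding $\sigma:D_{r_0}\to B(p,1)$, of the form $X(\sigma(x))=(x,w(x))$, such that
\begin{enumerate}
\item $d(p,\sigma(x))\le3|x|$ and $\sigma^*d\mu\ge2^{-n}dx$,
\item $|\Delta w(x)|\le C|x|$,
\item $|A(p)|\le C\big(r+r^{-1}\|A\|_{L^n(B(p,1))}\big)$ for $0<r<r_0$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Assertion 1.} Let $C_1$ be the bound for $|\nabla^2w|$ given by (\ref{Ehess}) when $|A|\le1$, and let $r_0=\min\{r_1,1/(2C_1)\}$. The $x$-coordinate defines a map $F:M\to\R^n$, which is a local diffeomorphism wherever the slope is finite.

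Given $x\in D_{r_0}$, lift the segment $\tau\mapsto\tau x$, $0\le\tau\le1$, through $F$, starting at $p$. As long as the slope is less than $1$ along the lift, we have $|y|\le2|x|$, and the speed is at most $3|x|$ by (\ref{Eg}). The lift therefore stays in $B(p,1)$, so that $|\nabla^2w|\le C_1$ along it, and the slope is in fact at most $C_1|x|\le\frac12$. Since $M$ is complete, the lift continues up to $\tau=1$.

Let $\sigma(x)$ be its endpoint. It depends smoothly on $x$, because the lift solves the differential equation $\gamma'=(dF)^{-1}x$. We have $F\circ\sigma=\mathrm{id}$, so $\sigma$ is an embedding, and Assertion~1 follows from (\ref{Eg}).
\smallskip

\emph{Assertion 2.} We have just seen that $|y|\le2|x|$, $|\nabla w|\le C_1|x|$ and $|\nabla^2w|\le C_1$ on the graph. By (\ref{Eg}), $g^{ij}=\delta_{ij}+O(|x|^2)$. By (\ref{EA}), the minimality condition $\sum g^{ij}A_{ij}=0$ gives $\sum g^{ij}w_{ij}=O(|x|)$. Hence
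$$\Delta w=\sum g^{ij}w_{ij}+\sum(\delta_{ij}-g^{ij})\,w_{ij}=O(|x|).$$

\emph{Assertion 3.} By Assertion~2, Lemma~\ref{Lmean} and (\ref{Ehess}),
$$|A(p)|=|\nabla^2w(0)|\le\frac C{|D_r|}\int_{D_r}|A|\circ\sigma\,dx+Cr.$$
By H\"older's inequality and Assertion~1, the first term on the right-hand side is at most $Cr^{-1}\|A\|_{L^n(B(p,1))}$.
\end{proof}

\subsection{The curvature estimate}

We return to the metric $\gh$. The hypothesis $|A|\le1$ is removed by selecting a point as in \cite{CS85}.

\begin{prop}\label{Pcurv}
For every $q\in M$ and every $r\in\,]0,r_0[$,
\begin{equation}\label{Ecurv}
\frac{|A(q)|}{1+|A(q)|}\le C\big(r+r^{-1}\|A\|_{L^n(B(q,1))}\big).
\end{equation}
\end{prop}

\begin{proof}
Let $h$ be the maximum of $(1-d(q,\cdot))\,|A|$ on the compact ball $\overline B(q,1)$. Then $h\ge|A(q)|$, and we may assume that $h>0$. Let $p$ be a maximum point and let $\delta=1-d(q,p)\in\,]0,1]$. We have $|A(p)|=h/\delta$, and $|A|\le2h/\delta$ on $B(p,\delta/2)\subset B(q,1)$.

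Multiply the metric by $\Lambda^2$, where $\Lambda=2(1+h)/\delta\ge2$. This divides $|A|$ by $\Lambda$ and leaves $\int|A|^n\,d\mu$ unchanged. The new unit ball about $p$ lies in the old ball $B(p,\delta/2)$. The new norm of $A$ is therefore at most $1$ on it, and it equals $h/(2+2h)$ at $p$. By Lemma~\ref{Lgraph}\,(3),
$$\frac h{2(1+h)}\le C\big(r+r^{-1}\|A\|_{L^n(B(q,1))}\big).$$
The left-hand side increases with $h$, and (\ref{Ecurv}) follows.
\end{proof}

\noindent\textbf{Remark.} For small $\varepsilon=\|A\|_{L^n(B(q,1))}$, the best choice of $r$ gives $|A(q)|\le C\sqrt\varepsilon$. Simons' inequality would give $C\varepsilon$, but the rate plays no role below.

\section{Index and total curvature}\label{Sind}

\subsection{Dimension two}

\begin{thm}[\cite{BS}, Theorem 4.1]\label{T2}
Every complete oriented minimal surface $M\looparrowright\HH^2\times\R$ has the following properties.
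\begin{enumerate}
\item When $\int_M|A|^2\,d\mu<\infty$, the function $|A|$ tends to zero uniformly at infinity.
\item When $\int_M|K|\,d\mu<\infty$, so does each of the functions $|A|$, $v$ and $K$.
\item When $\int_M|K|\,d\mu<\infty$, the index of $M$ is finite.
\end{enumerate}
\end{thm}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item Assertion~2 also follows from the description of the ends by Hauswirth and Rosenberg (\cite{HR06}, Theorem~3.1).
\item Assertion~3 has no converse, as observed in \cite{BS}. For instance, the slice $\HH^2\times\{0\}$ has $Q(f)=\int|df|^2\,d\mu$ and $K=-1$.
\end{enumerate}

\begin{proof}
\emph{Assertion 1.} Fix $r\in\,]0,r_0[$. By (\ref{Etail}), we have $\|A\|_{L^2(B(q,1))}\le r^2$ for $q$ outside a compact set. For these $q$, Proposition~\ref{Pcurv} gives $|A(q)|/(1+|A(q)|)\le2Cr$. As $r$ is arbitrarily small, the assertion follows.
\smallskip

\emph{Assertion 2.} By (\ref{Egauss}), both $|A|$ and $v$ belong to $L^2(M)$. By Assertion~1, $|A|$ tends to zero uniformly at infinity, so that $|A|\le1$ on $B(q,1)$ for $q$ outside a compact set. Let $\sigma$ be given by Lemma~\ref{Lgraph} at such a point $q$. By (\ref{Edv}), we have $|v(q)|\le|v(\sigma(x))|+3|x|$. Averaging over $D_r$ and using the Cauchy--Schwarz inequality, we obtain
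$$|v(q)|\le3r+Cr^{-1}\|v\|_{L^2(B(q,1))},\qquad0<r<r_0.$$
As in Assertion~1, it follows that $v$ tends to zero uniformly at infinity. So does $K$, by (\ref{Egauss}).
\smallskip

\emph{Assertion 3.} By Assertion~2, the potential $W=1-v^2-|A|^2$ of $Q$ is positive outside a compact set. Lemma~\ref{Lind} applies with $a=1$.
\end{proof}

The extrinsic hypothesis is in fact enough for the index. Both the result and the use of a Busemann function come from \cite{BCC11}.

\begin{prop}[\cite{BCC11}, Corollary 4.2]\label{Pext}
If $n=2$ and $\int_M|A|^2\,d\mu<\infty$, then the index of $M$ is finite.
\end{prop}

\begin{proof}
Let $b$ be a Busemann function of $\HH^2$, viewed as a function on $\HH^2\times\R$. Then $|db|=1$ and $\mathrm{Hess}\,b=\gh-dt^2-db^2$. By minimality,
$$\Delta_Mb=1-\mathrm{Hess}\,b\,(N,N)=v^2+db(N)^2\ge v^2.$$
For $f\in C_0^\infty(M)$, an integration by parts gives
$$\int_Mv^2f^2\le2\int_M|f|\,|df|\le\int_M\big(2|df|^2+\tfrac12f^2\big).$$
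Since $1-v^2\ge\frac14(1-v^2)$, it follows that $Q(f)\ge\int_M\big(\frac12|df|^2+(\frac18-|A|^2)f^2\big)$. We conclude by Theorem~\ref{T2}\,(1) and Lemma~\ref{Lind}.
\end{proof}

\subsection{Higher dimension}

\begin{thm}[\cite{BS}, Theorem 4.3]\label{Tn}
Let $M^n\looparrowright\HH^n\times\R$ be a complete oriented minimal hypersurface with $|A|\in L^n(M)$.
\begin{enumerate}
\item In every dimension $n\ge2$, the function $|A|$ tends to zero uniformly at infinity.
\item If $n\ge3$, then $\ind(M)\le C\int_M|A|^n\,d\mu$.
\end{enumerate}
\end{thm}

\noindent\textbf{Remark.} Assertion~2 is a Cwikel--Lieb--Rozenblum inequality, deduced in \cite{BS} from \cite{BB90}. We prove it for completeness and claim no novelty for the argument. It joins the heat kernel comparison of Cheng, Li and Yau \cite{CLY84} to the counting method of Rumin \cite{Ru10} and Frank \cite{Fr14}.

\begin{proof}
\emph{Assertion 1} follows from (\ref{Etail}) and Proposition~\ref{Pcurv}, exactly as for $n=2$.
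\smallskip

\emph{Assertion 2.} Let $Q$ be negative definite on a $k$-dimensional subspace of $C_0^\infty(\Omega)$, where $\Omega\Subset M$ is a smooth domain. Let $\lambda_j>0$ and $\varphi_j$ be the Dirichlet eigenvalues and orthonormal eigenfunctions of $-\Delta_M$ in $\Omega$.

Fix $p\in\Omega$ and let $\rho$ be the ambient distance to $X(p)$. The ambient space is simply connected and non-positively curved, so $\mathrm{Hess}\,\rho^2\ge2\gh$, and $\Delta_M\rho^2\ge2n$ by minimality. As $|d\rho^2|\le2\rho$, the function $G(s)=(4\pi s)^{-n/2}e^{-\rho^2/4s}$ satisfies $\Delta_MG\le\partial_sG$.

Let $U(\tau)\ge0$ solve the Dirichlet heat equation in $\Omega$, with $U(0)\in C_0^\infty(\Omega)$. Its outer normal derivative is non-positive, so Green's formula shows that $\int_\Omega U(\tau)G(s-\tau)\,d\mu$ is non-increasing in $\tau\in[0,s[$. The limit as $\tau\to s$ is at least $U(s)(p)$. Hence $U(s)(p)\le(4\pi s)^{-n/2}\int_\Omega U(0)\,d\mu$, and the heat kernel of $\Omega$ satisfies
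$$\sum_je^{-s\lambda_j}\varphi_j(p)^2\le(4\pi s)^{-n/2}.$$
Taking $s=1/E$ gives $\sum_{\lambda_j\le E}\varphi_j^2\le CE^{n/2}$ for all $E>0$. Summing over dyadic ranges of eigenvalues and using $n\ge3$, we get
\begin{equation}\label{Espec}
\sum_{\lambda_j\le E}\lambda_j^{-1}\varphi_j^2\le CE^{(n-2)/2}.
\end{equation}

Choose a basis $f_1,\dots,f_k$ of the subspace which is orthonormal for the Dirichlet integral. Write $\Phi=(f_1,\dots,f_k)=\sum_jc_j\varphi_j$, with $c_j\in\R^k$, and let $\Phi_E=\sum_{\lambda_j\le E}c_j\varphi_j$. Every unit vector $\xi\in\R^k$ satisfies $\sum_j\lambda_j(\xi\cdot c_j)^2=1$. By (\ref{Espec}) and the Cauchy--Schwarz inequality, $|\Phi_E|\le CE^{(n-2)/4}$. Therefore
\begin{align*}
k=\sum_j\lambda_j|c_j|^2&=\int_0^\infty\!\!\int_\Omega|\Phi-\Phi_E|^2\,d\mu\,dE\\
&\ge\int_\Omega\int_0^\infty\big(|\Phi|-CE^{(n-2)/4}\big)_+^2\,dE\,d\mu=c\int_\Omega|\Phi|^{2n/(n-2)}\,d\mu,
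\end{align*}
with $c=c(n)>0$. Summing the inequalities $Q(f_i)<0$ and using H\"older's inequality,
$$k\le\int_\Omega|A|^2|\Phi|^2\,d\mu\le\|A\|_{L^n(M)}^2\,(k/c)^{(n-2)/n}.$$
Hence $k\le C\int_M|A|^n\,d\mu$.
\end{proof}

\end{document}
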